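\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\RR{\mathbb{R}}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\begin{document}

\title{Explicit Binary Forms of Every Typical Real Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blekherman's theorem, conjectured by Comon and Ottaviani, that every integer $m$ with $\lfloor \frac{d+2}{2}\rfloor \leq m \leq d$ is a typical real Waring rank of binary forms of degree $d$. We write down a linear combination of $m$ $d$-th powers and check directly that all nearby forms have rank $m$. The lower bound comes from evaluating the Lagrange interpolation formula at $\sqrt{-1}$, and the upper bound from the implicit function theorem.
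\end{abstract}
\maketitle

\section{Introduction}

The \textit{Waring rank} of a form of degree $d$, or of the corresponding symmetric tensor, is the smallest number of $d$-th powers of linear forms whose span contains it. Over the complex numbers almost all forms of a given degree in a given number of variables have the same rank, which was determined by Alexander and Hirschowitz \cite{AH}. The binary case goes back to Sylvester.

In this paper forms and decompositions are real, and then several ranks can occur on open sets. An integer $m$ is a \textit{typical rank} for the space $\RR[x,y]_d$ of binary forms of degree $d$ if the forms of rank $m$ have nonempty interior in the Euclidean topology. A typical rank satisfies $2m\geq d+1$ by a count of parameters, and no form has rank above $d$ \cite[Proposition 2.1]{CO}. Comon and Ottaviani conjectured that every $m$ with $\lfloor\frac{d+2}{2}\rfloor\leq m\leq d$ is typical, and they settled the two extreme values of $m$ and all degrees $d\leq 5$ \cite{CO}. Ballico obtained further cases \cite{Ballico}.

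Blekherman proved the conjecture in \cite{B}. His argument uses the structure theorem for apolar ideals and a perturbation criterion for typical forms, followed by an induction on $d$ that modifies the generators of the ideal according to the parity of $d$. The simplest proof known to us is a later one by Bernardi, Blekherman and Ottaviani \cite[Theorem 1.1]{BBO}. Using semialgebraic geometry, they show that the typical ranks with respect to any real variety form an interval. To recover the binary theorem one must also locate the ends of this interval. The lower end comes from a tangent space computation, and the upper end from an induction with Rolle's theorem \cite[Proposition 3.1]{CO}.

We keep only the tangent space computation, and replace both the interval theorem and the induction by one interpolation identity. The proof treats all $d$ and $m$ at once, and it needs no structure theory of ideals, no semialgebraic geometry and no earlier result on ranks. It also gives a closed formula, \eqref{EQ form} below, for a form in the interior of each typical rank locus, together with a minimal decomposition.

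The formula is suggested by two known ideas. The first is that a nonzero harmonic binary form has rank equal to its degree. This is contained in \cite[Section 3]{CO}; see \cite{HTYZ} for a direct treatment and \cite{HLT} for the border rank. The second is that decompositions can be differentiated and integrated term by term, as in \cite[Section 3]{CO} and \cite[Proposition 4.1]{BBO}. Our observation is that integrating a minimal decomposition of a harmonic form of degree $m$ up to degree $d$ already proves the conjecture. Indeed, the weights in \eqref{EQ form} are chosen so that $\partial_x^{d-m}f$ is harmonic, although the proof will not use this description.

\section{Proofs}

Let $d$ and $m$ be positive integers. Choose any distinct real numbers $t_1,\dots,t_m$, let $q(t)=(t-t_1)\cdots(t-t_m)$, and define
\begin{equation}\label{EQ form}
f=\sum_{j=1}^m c_j\,(x+t_jy)^d, \qquad c_j=\frac{1}{(1+t_j^2)\,q'(t_j)}.
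\end{equation}

We first bound the rank near $f$ from below. The opening step is standard: it is the easy direction of Sylvester's apolarity lemma followed by a passage to the limit (compare \cite[Lemma 2.3]{B} and \cite[Corollary 2.4]{HLT}).

\begin{lemma}\label{LEMMA lower}
If $m\leq d$, then all forms in a neighborhood of $f$ have rank at least $m$.
\end{lemma}

\begin{proof}
A power of a real linear form is annihilated by the derivative in some unit direction. These derivatives commute, so every form of rank less than $m$ is annihilated by an operator
$$D=\prod_{k=1}^{m-1}(a_k\partial_x+b_k\partial_y), \qquad a_k,b_k\in\RR,\quad a_k^2+b_k^2=1.$$
Suppose that $f$ is a limit of forms of rank less than $m$. Since the unit circle is compact, the corresponding vectors $(a_k,b_k)$ converge along a subsequence, and so $Df=0$ for some such $D$.

Let $p(t)=\prod_{k=1}^{m-1}(a_k+b_kt)$. Then
$$0=Df=\frac{d!}{(d-m+1)!}\sum_{j=1}^m c_j\,p(t_j)\,(x+t_jy)^{d-m+1}.$$
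As $m\leq d$, we can read off the coefficients of $x^{d-m+1}$ and $x^{d-m}y$ to get
$$\sum_{j=1}^m c_j\,p(t_j)=0 \qquad\text{and}\qquad \sum_{j=1}^m c_j\,p(t_j)\,t_j=0.$$
Since $\deg p<m$, the Lagrange interpolation formula with nodes $t_1,\dots,t_m$ applies to $p$. Evaluating it at $i=\sqrt{-1}$ and using $(i-t_j)(i+t_j)=-(1+t_j^2)$, we find
$$\frac{p(i)}{q(i)}=\sum_{j=1}^m\frac{p(t_j)}{q'(t_j)\,(i-t_j)}=-\sum_{j=1}^m c_j\,p(t_j)\,(i+t_j)=0.$$
This is impossible, because $|p(i)|=\prod_{k}|a_k+b_ki|=1$.
\end{proof}

The upper bound is the classical tangent space computation of Terracini's lemma, in the case of the rational normal curve.

\begin{lemma}\label{LEMMA upper}
If $d<2m$, then all forms in a neighborhood of $f$ have rank at most $m$.
\end{lemma}

\begin{proof}
Write $\gamma(t)=(x+ty)^d$ and consider the map
$$\Phi:\RR^{2m}\to\RR[x,y]_d,\qquad \Phi(u_1,\dots,u_m,s_1,\dots,s_m)=\sum_{j=1}^m u_j\gamma(s_j).$$
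At the point $(c_1,\dots,c_m,t_1,\dots,t_m)$ its value is $f$, and its partial derivatives are $\gamma(t_j)$ and $c_j\gamma'(t_j)$. Let $\lambda$ be a linear functional on $\RR[x,y]_d$ vanishing on these derivatives. Since no $c_j$ is zero, each $t_j$ is a multiple root of the polynomial
$$\lambda(\gamma(t))=\sum_{k=0}^d\binom{d}{k}\lambda(x^{d-k}y^k)\,t^k.$$
As $d<2m$, this polynomial is zero, and hence $\lambda=0$. Thus the differential of $\Phi$ is surjective at this point. By the implicit function theorem the image of $\Phi$ contains a neighborhood of $f$.
\end{proof}

\begin{theorem}[Blekherman]
Let $d$ and $m$ be integers with $\lfloor\frac{d+2}{2}\rfloor\leq m\leq d$. Then $m$ is a typical rank for $\RR[x,y]_d$.
\end{theorem}

\begin{proof}
The hypothesis says that $m\leq d<2m$. By Lemmas \ref{LEMMA lower} and \ref{LEMMA upper}, all forms in a neighborhood of the form \eqref{EQ form} have rank exactly $m$.
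\end{proof}

\end{document}
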